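# Circle Squaring and Paradoxical Decompositions with Path-Connected Pieces

Claude

*Autonomous unpublished manuscript*

## Abstract

A disc can be cut into finitely many Borel sets that reassemble to a square. By a theorem of Dubins, Hirsch and Karush from 1963, this cannot be done with Jordan domains. We prove that it cannot be done with path-connected pieces of any kind. The pieces need not be measurable, and null sets, or alternatively meager sets, may be discarded. More precisely, the least area that is lost with $n$ path-connected pieces has exact order $n^{-2}$. Path-connectedness cannot be weakened to connectedness.

In the second part, we extend the obstruction to arbitrary convex bodies and classify those with piecewise analytic boundary. In the last part, we show that equidecompositions with path-connected pieces preserve area even for non-amenable groups. In particular, the two-sphere has no paradoxical decomposition with such pieces.

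## 1 Introduction

### 1.1 Circle Squaring

Tarski [18] asked whether a disc can be partitioned into finitely many sets whose images under isometries partition a square. Laczkovich [14] proved that it can. This left the problem of how well behaved the pieces can be, see [14, Section 10].

#### 1.1.1 Regularity of the Pieces

Grabowski, Máthé and Pikhurko [9] obtained Lebesgue measurable pieces, and Marks and Unger [15] obtained Borel pieces. The pieces can also be Jordan measurable, by Máthé, Noel and Pikhurko [16], or simultaneously $F_\sigma$ and $G_\delta$, by Unger, Varadarajan and Weilacher [20].

In the negative direction, Gardner [8] excluded locally discrete groups of isometries. Dubins, Hirsch and Karush [5] excluded pieces bounded by Jordan curves, even if the curves are ignored; see [11] for affine variants. To our knowledge, no larger topological class of pieces has been excluded for isometries, not even connected open sets.

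There is a similar gap on the sphere. Dekker and de Groot [4] showed that the parts of its paradoxical decomposition can be connected and locally connected. We know of no result for path-connected parts.

#### 1.1.2 Challenges

For Jordan domains, one can compare the convex and concave arcs in the boundaries of the pieces. The boundary of a connected open set, however, may contain no arc at all, or infinitely many congruent ones. It may also be shared by three or more pieces, as for the lakes of Wada. A general path-connected set may be non-measurable and have no interior. Moreover, by Laczkovich's theorem, no finitely additive isometry invariant of bounded sets distinguishes the disc from the square.

### 1.2 Mathematical Context

#### 1.2.1 Dissections

A set $U$ is *continuum-connected* iff any two of its points lie in a compact connected subset of $U$. Path-connected sets and compact connected sets have this property.

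A *dissection of $A$ into $B$ with $n$ pieces* consists of pairwise disjoint, non-empty, continuum-connected sets $U_1,\dots,U_n\subseteq A$ and isometries $g_1,\dots,g_n$ such that the sets $g_iU_i$ are pairwise disjoint subsets of $B$. The pieces need not cover $A$ or $B$. The *remainders* and the *loss* are
$$N_A:=A\setminus\bigcup_i U_i,\qquad N_B:=B\setminus\bigcup_i g_iU_i,\qquad L:=\lambda^*(N_A)+\lambda^*(N_B),$$
where $\lambda^*$ is Lebesgue outer measure. We call the dissection *full* iff both remainders are null or both are meager. For instance, the interiors of the Jordan domains in [5] form a full dissection.

#### 1.2.2 Invariants of Paths

Our invariants are only almost additive. We puncture the plane along a fine lattice and count, with signs, certain patterns in the reduced word of a loop. This gives a counting quasimorphism in the sense of Brooks [3] and Epstein and Fujiwara [6]; compare the geometric construction of Barge and Ghys [2]. For $n$ disjoint discs, additivity fails by $O(n)$, however complicated the discs are.

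We then average over the position of the lattice. Averaging quasimorphisms over the positions of punctures is an idea of Gambaudo and Ghys [7]. Here the average is taken over a finite Følner set. Consequently, only finitely many points of each piece matter, and no measurability is needed.

### 1.3 Aims and Organization

Let $D$ be the closed unit disc. Our main result is the following.

**Theorem.** *There is no full dissection of $D$ into a square. If the square has area $\pi$, then the infimum of the loss over all dissections with at most $n$ pieces lies between $cn^{-2}$ and $Cn^{-2}$, for absolute constants $c,C>0$.*

- Section 2 fixes the notations and introduces the quasimorphisms.
- Section 3 contains the averaging argument.
- In Section 4, we prove the above theorem. We also show that the circle *can* be squared with connected measurable parts.
- In Section 5, we treat general convex bodies.
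- In Section 6, we rule out paradoxical decompositions. This section is independent of Sections 3–5.

## 2 Preliminaries

### 2.1 Notations

The group $E(2)$ of all isometries of $\mathbb R^2$ is solvable, hence amenable as a discrete group, see [19]. So, for $g_1,\dots,g_n\in E(2)$ and $\eta>0$, there is a finite non-empty $F\subseteq E(2)$ with
$$|F\,\triangle\, Fg_i|\le\eta|F|\qquad (1\le i\le n).\tag{1}$$

A *convex body* is a compact convex set with non-empty interior. A *cell* is a convex body or a closed region bounded by a simple polygon. Boundaries of cells are oriented counterclockwise.

A *hull* of a set $U$, for a $\sigma$-finite Borel measure $\mu$, is a Borel set $H\supseteq U$ such that every Borel subset of $H\setminus U$ is null. Hulls exist, and $\mu(H\cap E)=\mu^*(U\cap E)$ for all Borel sets $E$.

### 2.2 Grid Paths

Fix $h>0$ and let $Z:=h\mathbb Z^2$. A *grid edge* is a segment of length $h$ between two points of $Z$. Let $\Gamma$ be the dual graph, which joins the centres of adjacent grid squares. It is a deformation retract of $\mathbb R^2\setminus Z$.

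An oriented edge $e$ of $\Gamma$ crosses one grid edge. We denote the endpoints of the latter by $l(e)$ and $r(e)$, according to whether they lie to the left or to the right of $e$. An edge path is *reduced* iff it contains no subpath $ee^{-1}$. A curve in general position has a *crossing path* in $\Gamma$, which lists the grid edges it crosses.

A cell $P$ is *admissible* iff $\partial P\cap Z=\emptyset$. Then $\partial P$ is freely homotopic to a cyclically reduced closed edge path $w(P)$, unique up to its base point. Small motions of $P$ do not change $w(P)$.

### 2.3 Counting Quasimorphisms

The following facts are standard. We include the proof because the constants must not depend on $\mathcal S$ or $h$.

**Lemma and Definition 2.1.** Let $\mathcal S$ be any set of reduced edge paths of positive length. For a reduced path $w$, let $c(w)$ be the largest number of non-overlapping subpaths of $w$ that belong to $\mathcal S$, and put
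$$f(w):=c(w)-c(w^{-1}).$$
For an arbitrary edge path, $f$ denotes the value on its reduction.

1) For composable paths, $|f(uv)-f(u)-f(v)|\le3$. The bound is $1$ if $uv$ is reduced.

2) For a closed path $a$, the limit $\varphi(a):=\lim_k f(a^k)/k$ exists and depends only on the free homotopy class of $a$. We have $|\varphi(a)-f(a)|\le3$, and the bound is $1$ if $a$ is cyclically reduced.

3) For closed paths with a common base point, $|\varphi(a_1\cdots a_k)-\sum_i\varphi(a_i)|\le6k$.

For an admissible cell $P$, we define $\psi(P):=\varphi(w(P))$.

*Proof.* 1) If $uv$ is reduced, then at most one member of a non-overlapping family straddles the junction. Hence $0\le c(uv)-c(u)-c(v)\le1$, and the same holds for the inverse paths. This gives the bound $1$. In general, the reductions of $u$, $v$ and $uv$ have the form $xy$, $y^{-1}z$ and $xz$. Apply the first case three times and use $f(y^{-1})=-f(y)$.

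2) The sequence $f(a^k)+3$ is subadditive, and $|f(a^k)-kf(a)|\le3(k-1)$. If $a$ is cyclically reduced, then $3$ can be replaced by $1$. Conjugation changes $f(a^k)$ by at most $6$.

3) By the first two parts, the difference is at most $3(k-1)+3(k+1)$. ∎

## 3 Averaging over the Isometry Group

In this section, $h$ and $\mathcal S$ are arbitrary. We first show that $\psi$ is almost additive on cells, and then pass to arbitrary pieces.

### 3.1 Almost Additivity

**Lemma 3.1.** Let $J$ be an admissible cell, and let $P_1,\dots,P_k$, $k\ge0$, be pairwise disjoint admissible polygonal cells in its interior. Let $s$ be the number of points of $Z\cap J$ outside $\bigcup_iP_i$. Then
$$\Big|\psi(J)-\sum_i\psi(P_i)\Big|\le6k+10s.$$
In particular, $|\psi(J)|\le10\,|Z\cap J|$.

*Proof.* Enclose each of the $s$ points in a small square. The word of such a square has length $4$, so $|\psi|\le4$ on it. Removing the interiors of all $k+s$ cells from $J$ leaves a disc with holes that misses $Z$. In its fundamental group, the outer boundary is a product of conjugates of the inner boundaries, each occurring once. By Lemma and Definition 2.1, the difference in question is at most $6(k+s)+4s$. ∎

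### 3.2 The Comparison Inequality

**Proposition 3.2.** Let $A,B$ be convex bodies. Assume that
$$\psi(\sigma A)-\psi(\sigma B)\ge d$$
for all $\sigma\in E(2)$ for which $\sigma A$ and $\sigma B$ are admissible. Then every dissection of $A$ into $B$ with $n$ pieces and loss $L$ satisfies
$$d\le12n+10h^{-2}L.$$
If the dissection is full, then $d\le12n$.

*Proof.* Fix $\eta>0$ and choose $F$ as in (1). For $\gamma\in E(2)$ and $x\in\mathbb R^2$, write $\gamma_x(y):=\gamma(y)+x$. Call $x$ *regular* iff $\gamma_xA$ and $\gamma_xB$ are admissible for all $\gamma\in F$. The non-regular points form a null and meager set. In the first two steps, $x$ is a fixed regular point.

**Step 1: Replacing the pieces by cells.** Consider the locally finite set
$$W:=\bigcup\big\{\gamma_x^{-1}Z \;:\; \gamma\in F\cup Fg_1\cup\dots\cup Fg_n\big\}.$$
Since $W\cap U_i$ is finite, it lies in a non-empty compact connected set $C_i\subseteq U_i$. The sets $C_i$ are pairwise disjoint, and so are the sets $g_iC_i$.

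Let $O_i$ be the open $\rho$-neighbourhood of $C_i$, and let $A^+,B^+$ be the closed $\rho$-neighbourhoods of $A,B$. We choose $\rho\in(0,1)$ so small that:

- the sets $O_i$ are pairwise disjoint, and so are the sets $g_iO_i$;
- for all $\gamma\in F$, the set $\gamma_x^{-1}Z$ misses $A^+\setminus\operatorname{int}A$ and $B^+\setminus\operatorname{int}B$.

The second property gives $\psi(\gamma_xA^+)=\psi(\gamma_xA)$ and $\psi(\gamma_xB^+)=\psi(\gamma_xB)$.

As $O_i$ is open and connected, it contains a polygonal tree through $W\cap U_i$. Thickening this tree, we obtain a polygonal cell $P_i\subseteq O_i$ with
$$W\cap U_i\subseteq P_i\qquad\text{and}\qquad\partial P_i\cap W=\emptyset.$$

**Step 2: Averaging.** Let $\gamma\in F$. The cells $\gamma_xP_i$ are admissible, pairwise disjoint and contained in the interior of $\gamma_xA^+$. Any point of $Z\cap\gamma_xA^+$ outside them lies in $\gamma_xN_A$. The same holds for the cells $(\gamma g_i)_xP_i=\gamma_x(g_iP_i)$, with $B$ in place of $A$. Lemma 3.1 therefore gives
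$$\Big|\psi(\gamma_xA)-\sum_i\psi(\gamma_xP_i)\Big|\le6n+10\,|Z\cap\gamma_xN_A|,$$
$$\Big|\psi(\gamma_xB)-\sum_i\psi\big((\gamma g_i)_xP_i\big)\Big|\le6n+10\,|Z\cap\gamma_xN_B|.$$

Each $P_i$ has diameter at most $\operatorname{diam}A+2$. By the last statement of Lemma 3.1, $|\psi|\le M$ on all admissible isometric copies of $P_i$, where $M$ depends only on $A$ and $h$. Thus (1) yields
$$\Big|\sum_{\gamma\in F}\psi(\gamma_xP_i)-\sum_{\gamma\in F}\psi\big((\gamma g_i)_xP_i\big)\Big|\le M\eta|F|.$$
Averaging over $F$, we obtain
$$d\le12n+10\,s(x)+nM\eta,\qquad s(x):=\frac1{|F|}\sum_{\gamma\in F}\big(|Z\cap\gamma_xN_A|+|Z\cap\gamma_xN_B|\big).\tag{2}$$
The cells $P_i$ do not occur in (2), so their dependence on $x$ and $F$ is irrelevant.

**Step 3: The choice of $x$.** Replacing $N_A$ and $N_B$ by hulls gives a measurable function that dominates $s$ and has mean $h^{-2}L$ on $[0,h)^2$. Hence $s(x)\le h^{-2}L$ for some regular $x$. If both remainders are meager, then $\{x:s(x)\ne0\}$ is meager, so $s(x)=0$ for some regular $x$. Both claims follow from (2) as $\eta\to0$. ∎

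### 3.3 Summary

To exclude all full dissections of $A$ into $B$, it suffices to find pairs $(h,\mathcal S)$ for which the gap $d$ is arbitrarily large. This condition involves only the curves $\partial A$ and $\partial B$.

## 4 The Disc and the Square

We now choose patterns that no straight segment can produce. Afterwards, we show that the resulting theorem is sharp in two respects.

### 4.1 Bent Paths

In this section, $\mathcal S$ consists of the reduced paths $e_1\cdots e_k$ for which some $l(e_j)$ lies in the convex hull of $\{r(e_1),\dots,r(e_k)\}$.

The exponent $2/3$ below, and its derivation from primitive lattice directions, are familiar from Jarník [13] and from Balog and Bárány [1].

**Lemma 4.1.**

1) If $Q$ is an admissible polygon with $m$ sides, then $|\psi(Q)|\le3m$.

2) There are absolute constants $c_0,R_0>0$ such that $\psi(K)\ge c_0R^{2/3}$ for every admissible disc $K$ of radius $Rh$ with $R\ge R_0$.

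*Proof.* 1) Move $Q$ slightly so that its vertices avoid the grid lines. The crossing path of a side is reduced, and its left and right points lie in opposite open half-planes. So neither this path nor its inverse has a subpath in $\mathcal S$, and $f$ vanishes on it. The $k$-th power of $\partial Q$ is a product of $km$ such paths, whence $|f|\le3km$ on it.

2) We may assume that $h=1$, that $R$ is large, and that no grid line is tangent to $K$.

**Step 1: The word of the circle.** Suppose that $\partial K$ crosses a grid edge twice. The short arc between the two crossings stays in one grid square, so they are consecutive and cancel. After these cancellations, no grid edge occurs twice. Thus $w:=w(K)$ lists, in their order along $\partial K$, the grid edges with exactly one endpoint in $K$.

All left points of $w$ lie in $K$, and all right points lie outside. For $w^{-1}$ the roles are exchanged, so convexity of $K$ gives $c(w^{-k})=0$ for all $k\geq 1$. Consequently,
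$$\psi(K)\ge c(w).$$

We also note that a lattice point $y$ at distance less than $1/4$ from $\partial K$ is a left or right point of $w$. Indeed, some $u\in\{(\pm1,0),(0,\pm1)\}$ makes an angle of at most $\pi/4$ with the outward radial direction at $y$. For large $R$, we then have $y+u\notin K$ and $y-u\in K$.

**Step 2: One pattern for each direction.** Put $T:=\lfloor R^{1/3}\rfloor$. Let $V$ be the set of primitive vectors $(q,p)\in\mathbb Z^2$ with $T\le q\le2T$ and $0\le p\le q$. For large $R$, we have $|V|\ge T^2/2$. For $v\in V$, let $t_v$ be the point of $\partial K$ with oriented tangent direction $v$.

The lattice lines parallel to $v$ have spacing $1/|v|$. One of them therefore cuts off a cap of $K$ around $t_v$ whose depth $b$ satisfies
$$\frac{|v|^2}{R}\le b\le\frac{|v|^2}{R}+\frac1{|v|}\le10R^{-1/3}.$$
Its chord has half-length $a=\sqrt{2Rb-b^2}$, so that
$$|v|\le a\le\sqrt{20}\,R^{1/3}.$$
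Lattice points on this line have spacing $|v|$. Hence the chord contains a lattice point $z$. The first lattice points $y_-,y_+$ beyond its two ends lie within $2a$ of its midpoint.

The distance from $z$ to $\partial K$ is at most $b$. The squared distance from $y_\pm$ to the centre of $K$ is at most
$$(R-b)^2+4a^2=R^2+3a^2,$$
so $y_\pm$ lie within $3a^2/(2R)\le3b$ of $\partial K$. For large $R$, Step 1 shows that $z$ is a left point of $w$ and that $y_\pm$ are right points.

The corresponding crossings lie on the arc
$$I_v:=\{y\in\partial K:|y-t_v|\le10R^{1/3}\}.$$
Since $z\in[y_-,y_+]$, the subpath of $w$ formed by the crossings on $I_v$ belongs to $\mathcal S$.

**Step 3: Separation.** Distinct $v,v'\in V$ satisfy $|\det(v,v')|\ge1$, so they make an angle of at least $1/(8T^2)$. The points $t_v$ thus lie in one octant and are at least $R^{1/3}/8$ apart in arc length. Each $I_v$ extends at most $16R^{1/3}$ in arc length to either side of $t_v$.

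Keeping every 300th direction, we get pairwise disjoint arcs. With the base point of $w$ outside these arcs,
$$c(w)\ge\lfloor|V|/300\rfloor\ge c_0R^{2/3}.\qquad∎$$

### 4.2 The Minimal Loss

**Theorem 4.2.** There are absolute constants $c,C>0$ with the following properties.

1) Let $Q$ be a convex polygon with $m$ sides, of any area. No dissection of $D$ into $Q$ is full, and every dissection with $n$ pieces has loss at least $c\,(n+m)^{-2}$.

2) If $Q$ is a square of area $\pi$, then for each $n$ there is a dissection of $D$ into $Q$ with at most $n$ convex pieces and loss at most $Cn^{-2}$.

*Proof.* 1) Fix a constant $\beta\ge13$ with $(\beta/c_0)^{3/2}\ge R_0$. Define $R$ by $c_0R^{2/3}=\beta(n+m)$, and put $h:=1/R$. By Lemma 4.1, Proposition 3.2 applies with
$$d=\beta(n+m)-3m\ge12n+(n+m).$$
So the dissection is not full, and
$$L\ge\frac{n+m}{10R^2}=\frac{c_0^3}{10\beta^3}\,(n+m)^{-2}.$$

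2) For $k\ge3$, the regular $2k$-gon inscribed in $D$ has area $\pi-O(k^{-2})$. Its $2k$ central triangles can be arranged into a parallelogram. One cut turns this into a rectangle with side ratio $2k\tan(\pi/(2k))\in(1,4)$. The classical dissection into two triangles and a convex pentagon turns the rectangle into a square, which fits into $Q$.

The common refinement consists of at most $12k$ convex polygons. Their interiors form a dissection with loss $O(k^{-2})$. Take $k=\lfloor n/12\rfloor$, and enlarge $C$ to cover $n<36$. ∎

**Corollary 4.3.**

1) In every finite equidecomposition of a disc and a square, some part has infinitely many path components.

2) Suppose that a disc and a square are equidecomposed, up to null sets, into countably many measurable path-connected sets with areas $a_1\ge a_2\ge\cdots$. Then $\sum_ja_j^{1/3}=\infty$.

*Proof.* 1) Otherwise the path components would form a full dissection.

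2) Convergence would give $a_j=o(j^{-3})$. The $n$ largest pieces would then form a dissection with loss $o(n^{-2})$. ∎

### 4.3 Connected Parts

Continuum-connectedness cannot be replaced by connectedness. We show this by a transfinite construction of Bernstein type; compare the result of [4] for the sphere.

**Proposition 4.4.** The disc $D$ and a closed square $Q$ of area $\pi$ are equidecomposable, without remainder, into finitely many connected Lebesgue measurable sets.

*Proof.* We say that a map *uses* a set $S\subseteq E(2)$ iff it moves each point by some element of $S$. By [9], there is a bijection $b_0:D\to Q$ that uses a finite set $S_0$ of translations and has Lebesgue measurable parts.

**Step 1: Prescribing one value.** Let $K$ be a convex body. Choose an open disc $\Delta\subseteq K$ with centre $o$, and a rotation $\varrho$ about $o$ of infinite order. By compactness, finitely many translations $\tau$ suffice to move each point of $K$ into $\Delta\setminus\{o\}$. Let $S_K$ consist of these translations, $\varrho$ and the identity.

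For each $x\in K$, there is a bijection $a^K_x:K\to K\setminus\{x\}$ that uses $S_K$. If $x\in\Delta\setminus\{o\}$, shift the sequence $x,\varrho x,\varrho^2x,\dots$ by one place. Otherwise, shift $x,\tau x,\varrho\tau x,\dots$ for a suitable $\tau$. All other points are fixed.

Let $S:=S_QS_0S_D^{-1}\supseteq S_0$. For $g\in S$ and $x\in D\cap g^{-1}Q$, extend $a^Q_{gx}\circ b_0\circ(a^D_x)^{-1}$ by $x\mapsto gx$. This gives a bijection $b_{g,x}:D\to Q$ that uses $S$ and moves $x$ by $g$. Like $b_0$, it preserves the orbits of the countable group $\Lambda$ generated by $S_0\cup S_D\cup S_Q$.

**Step 2: Modifying $b_0$.** Let $\Omega_g$ be the interior of $D\cap g^{-1}Q$. Choose a null set $E\subseteq\mathbb R$ that meets each interval in $2^{\aleph_0}$ points. The null set
$$N:=(E\times\mathbb R)\cup(\mathbb R\times E)$$
then meets each non-degenerate continuum in $2^{\aleph_0}$ points.

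There are $2^{\aleph_0}$ pairs $(g,X)$ with $g\in S$ and $X\subseteq\Omega_g$ a non-degenerate continuum. By transfinite recursion, choose points $x_{g,X}\in X\cap N$ in pairwise distinct $\Lambda$-orbits. On the orbit of $x=x_{g,X}$, replace $b_0$ by $b_{g,x}$.

This gives an equidecomposition with parts $U_g\subseteq D\cap g^{-1}Q$, $g\in S$, such that $x_{g,X}\in U_g$. The parts are measurable because all changes occur in the null set $\Lambda N$.

**Step 3: Connectedness.** If $\Omega_g=\emptyset$, then $D\cap g^{-1}Q$ has at most one point, by strict convexity of $D$.

Otherwise, $\Omega_g$ is homeomorphic to the plane, and $U_g$ meets every non-degenerate continuum in it. If $U_g\cap\Omega_g$ were disconnected, then some relatively closed set missing $U_g$ would separate $\Omega_g$. This $\sigma$-compact set would contain no non-degenerate continuum, so it would be zero-dimensional. But zero-dimensional sets do not separate the plane [12, Chapter IV]. Thus $U_g\cap\Omega_g$ is connected. It is dense in the convex set $D\cap g^{-1}Q$, so $U_g$ is connected as well. ∎

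### 4.4 Summary

The circle can be squared with connected parts, but not with path-connected ones. With $n$ path-connected pieces, the best approximation is no better, up to a constant factor, than the one obtained from an inscribed polygon.

## 5 Convex Bodies

We now apply Proposition 3.2 with patterns that imitate a prescribed arc.

### 5.1 Counting Congruent Arcs

**Definition 5.1.** A *curved arc* is a compact arc $\alpha$ in the boundary of a convex body that contains no segment. Let $K$ be a convex body.

1) We denote by $m_\alpha(K)$ the length of the set of points of $\partial K$ that have a neighbourhood in $\partial K$ congruent to a subarc of $\alpha$.

2) For small $\delta>0$, let $\mathcal A_\delta$ be the set of all arcs congruent to a subarc of $\alpha$ of length $\delta$. Each is oriented counterclockwise around its convex hull.

3) Let $N_\delta(K)$ be the largest number of non-overlapping arcs from $\mathcal A_\delta$ in $\partial K$.

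The *Fréchet distance* of two paths is the infimum of their uniform distance over all non-decreasing reparametrizations. In this section, $\mathcal S$ consists of the reduced edge paths of positive length that have Fréchet distance at most $\sqrt h$ from some member of $\mathcal A_\delta$.

**Lemma 5.2.** Fix $K$ and $\alpha$.

1) We have $\delta N_\delta(K)\to m_\alpha(K)$ as $\delta\to0$.

2) For admissible $\sigma K$ and suitable base points, $w(\sigma K)$ has Fréchet distance $O(h)$ from $\partial(\sigma K)$, uniformly in $\sigma\in E(2)$.

3) For fixed $\delta$ and all sufficiently small $h$, we have $|\psi(\sigma K)-N_\delta(K)|\le2$ whenever $\sigma K$ is admissible.

*Proof.* 1) Let $\Omega\subseteq\partial K$ be the relatively open set whose length is $m_\alpha(K)$. Arcs from $\mathcal A_\delta$ in $\partial K$ lie in $\Omega$ up to their endpoints, so $\delta N_\delta(K)\le m_\alpha(K)$.

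Conversely, choose finitely many disjoint compact arcs in $\Omega$ that almost exhaust its length. By the Lebesgue number lemma, all their subarcs of length $\delta$ belong to $\mathcal A_\delta$ once $\delta$ is small. This gives the opposite inequality in the limit.

2) After a motion of size less than $h$, no grid line supports $\sigma K$. The crossing path then has Fréchet distance at most $2h$ from the boundary. By convexity, each grid edge is crossed at most twice. Only edges crossed twice can disappear under cyclic reduction.

Such an edge lies on a grid line $\ell$ that meets $\sigma K$ in a chord of length less than $h$. Let $\sigma K$ contain the disc with centre $o$ and radius $\rho>h$, where $\rho$ depends only on $K$. Then $o\notin\ell$. Let $x\in\sigma K$ lie on the other side of $\ell$ from $o$, and let $x'$ be the point where $[x,o]$ meets $\ell$. By convexity, $\sigma K$ contains the disc around $x'$ of radius $\rho|x-x'|/|x-o|$. Hence
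$$|x-x'|\le \frac{h\operatorname{diam}K}{2\rho}.$$

Fix a leftmost, a rightmost, a lowest and a highest point of $\sigma K$. By the last inequality, every edge crossed twice is within $O(h)$ of one of these four points. Each maximal block deleted in the reduction is therefore a closed subpath of diameter $O(h)$. Deleting these blocks changes the Fréchet distance by $O(h)$.

3) Write $w:=w(\sigma K)$ and $N:=N_\delta(K)$. Among $N$ non-overlapping arcs from $\mathcal A_\delta$ in $\partial(\sigma K)$, at most one has the base point in its interior. By Part 2), the others correspond to non-overlapping portions of $w$. After trimming to whole edges, these belong to $\mathcal S$ for small $h$. Thus $c(w)\ge N-1$.

Suppose that $c(w)\ge N+1$ for a sequence $h\to0$, with varying $\sigma$. Pulling back by $\sigma$ and using Part 2), we find $N+1$ non-overlapping subpaths of $\partial K$, each at Fréchet distance $o(1)$ from a member of $\mathcal A_\delta$. Along a subsequence, the subpaths converge, and these members converge within $\mathcal A_\delta$. The limits are $N+1$ non-overlapping arcs from $\mathcal A_\delta$ in $\partial K$, a contradiction.

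In the same way, $c(w^{-1})\ge1$ for a sequence $h\to0$ would produce a member of $\mathcal A_\delta$ that runs clockwise along $\partial K$. This is impossible, since such an arc is not straight. So $N-1\le f(w)\le N$ for small $h$. The claim follows from $|\varphi(w)-f(w)|\le1$. ∎

### 5.2 Classification

A convex body is *piecewise analytic* iff its boundary is a finite union of compact subarcs of regular analytic curves.

**Theorem 5.3.** Let $A,B$ be convex bodies of equal area.

1) If there is a full dissection of $A$ into $B$, then $m_\alpha(A)=m_\alpha(B)$ for every curved arc $\alpha$.

2) If there is a full dissection of $A$ into $B$ and $A$ is a disc, then $B$ is a disc.

3) If $A$ and $B$ are piecewise analytic, then the following are equivalent:

   (a) there is a full dissection of $A$ into $B$;

   (b) $m_\alpha(A)=m_\alpha(B)$ for every curved arc $\alpha$;

   (c) there is a dissection of $A$ into $B$ with open convex pieces whose remainders are null and nowhere dense.

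*Proof.* 1) Let the dissection have $n$ pieces. Lemma 5.2.3) and Proposition 3.2, applied in both directions, give
$$|N_\delta(A)-N_\delta(B)|\le12n+4.$$
Multiply by $\delta$ and let $\delta\to0$.

2) We may assume $A=D$. Let $\nu$ be the image of arc length on $\partial B$ under the outer normal map. Let $H>0$ be the support function of $B$ with respect to an interior point.

By Part 1), $\partial B$ contains disjoint open arcs of unit circles with total length $2\pi$. Their sets of normals are disjoint, so $\nu\ge d\theta$. The area formula and Cauchy's perimeter formula give
$$2\pi=\int H\,d\nu\ge\int H\,d\theta=\operatorname{length}(\partial B)\ge2\pi.$$
Hence $\nu=d\theta$. Since $\nu$ determines $B$ up to translation, $B$ is a unit disc.

3) It remains to prove that (b) implies (c). We cut the boundaries so that two non-circular curved arcs are either congruent or have no congruent subarcs. This is a planar form of the decomposition of analytic curves into free segments [10, Section 5.4], and here it can be read off from the curvature $\kappa\ge0$.

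Each boundary arc is a segment, a circular arc, or an arc with non-constant analytic curvature. Consider all arcs of the third type in both bodies. Let $E$ be the finite set of values of $\kappa$ at their endpoints and critical points. Cut these arcs at the finitely many points where $\kappa\in E$.

On the interior of each resulting arc, $\kappa$ is an analytic diffeomorphism onto the interval between two consecutive elements of $E$. So arc length is an analytic function $s(\kappa)$ there. If two such arcs have congruent subarcs, then their derivatives $s'(\kappa)$ agree up to sign on an interval, hence everywhere. In this case, the two arcs are congruent.

For each of these arcs $\alpha$, the number $m_\alpha(A)/\operatorname{length}(\alpha)$ therefore counts the arcs in the subdivision of $\partial A$ that are congruent to $\alpha$. The same holds for $B$. By (b), the arcs of the third type can be matched in congruent pairs. Also by (b), the circular arcs of any given radius have the same total length in both boundaries. After a finite subdivision, they can be matched as well.

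Cut off the convex hulls of all matched arcs. These caps are pairwise congruent. What remains are two convex polygons of equal area, possibly zero. The Wallace–Bolyai–Gerwien theorem, by which polygons of equal area can be cut into pairwise congruent triangles, completes the dissection. ∎

### 5.3 Summary

Full dissections preserve the lengths $m_\alpha$. For piecewise analytic convex bodies of equal area, these invariants are complete, and arbitrary path-connected pieces achieve nothing that convex pieces do not.

## 6 Paradoxical Decompositions

The rotation group of the sphere and the area-preserving affine group of the plane are not amenable as discrete groups. They give rise to the paradoxes of Hausdorff, Banach and Tarski, and of von Neumann, see [19]. We show that planarity prevents these paradoxes for continuum-connected pieces.

In this section, $X$ is a finite disjoint union of spheres $S^2$ and planes, and $\mu$ is a Radon measure on $X$.

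### 6.1 Overlapping Hulls

The next lemma is in the spirit of Moore's theorem [17] that the plane contains only countably many disjoint triods.

**Lemma 6.1.** Let $U_1,U_2,U_3\subseteq X$ be pairwise disjoint and continuum-connected, with hulls $H_1,H_2,H_3$. Then $\mu(H_1\cap H_2\cap H_3)=0$.

*Proof.* Suppose not. Then the three sets lie in one component of $X$, which we equip with its standard metric. Choose a compact subset $E$ of this component with $E\subseteq H_1\cap H_2\cap H_3$ and positive measure. Normalize $\mu(E)=1$.

Fix $b_i\in U_i$. For each $x\in U_i$, choose a compact connected set $C_x\subseteq U_i$ containing $b_i$ and $x$. For $j\ne i$, we have $C_x\cap E\subseteq H_j\setminus U_j$, so $\mu(C_x\cap E)=0$.

**Step 1: Three discs.** Put $\eta:=1/30$, and write $C^{r}$ for the closed $r$-neighbourhood of $C$. As $r\downarrow0$, the sets
$$U_i(r):=\{x\in U_i\cap E:\mu(E\cap C_x^{2r})<\eta\}$$
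increase to $U_i\cap E$, which has outer measure $1$. The outer measure $\mu^*$ is continuous along increasing sequences. So we can fix a small $r$ with $\mu^*(U_i(r))>1-\eta$ for $i=1,2,3$.

Partition $E$ into finitely many Borel sets $e$, each contained in a closed disc $\Delta_e$ of diameter at most $r$. Call $e$ *good* iff it meets all three sets $U_i(r)$. The other sets $e$ have total measure less than $3\eta$.

For good $e$, choose $x_i(e)\in e\cap U_i(r)$ and put
$$C(e):=C_{x_1(e)}\cup C_{x_2(e)}\cup C_{x_3(e)}.$$
If $\Delta_{e'}$ meets $C(e)\cup\Delta_e$, then $e'\subseteq C(e)^{2r}$. For a given good $e$, such sets $e'$ thus have total measure less than $3\eta$.

Choose $e_1,e_2,e_3$ independently with probabilities $\mu(e)$. With probability at least $1-9\eta-18\eta>0$, all three are good and
$$\Delta_{e_l}\cap\big(C(e_k)\cup\Delta_{e_k}\big)=\emptyset\qquad(k\ne l).\tag{3}$$
Fix such a choice and write $\Delta_k:=\Delta_{e_k}$.

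**Step 2: A non-planar graph.** The compact sets $\bigcup_kC_{x_i(e_k)}\subseteq U_i$ have pairwise disjoint open neighbourhoods $O_i$. By (3), no $b_i$ lies in any of the three discs, and
$$C_{x_i(e_k)}\subseteq O_i\setminus\bigcup_{l\ne k}\Delta_l.$$
The open set on the right therefore contains a piecewise geodesic arc from $b_i$ to $\Delta_k$. We stop this arc at its first point in $\Delta_k$.

For fixed $i$, the union of the three arcs contains a tripod in $O_i$ that meets the discs exactly in its three endpoints, one on each disc. The three tripods are pairwise disjoint. Joining their endpoints radially to the centres of the discs embeds the graph $K_{3,3}$ in a sphere or a plane, which is impossible. ∎

### 6.2 Invariance of Area

**Theorem 6.2.** Let $A,B\subseteq X$ be Borel sets of finite measure, and let $g_1,\dots,g_n$ be $\mu$-preserving homeomorphisms of $X$. Let $U_1,\dots,U_n\subseteq A$ be pairwise disjoint continuum-connected sets whose images $g_iU_i$ are pairwise disjoint subsets of $B$. If both remainders are null, then $\mu(A)=\mu(B)$.

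*Proof.* Choose hulls $H_i\subseteq A\cap g_i^{-1}B$ of the sets $U_i$. Then $g_iH_i$ is a hull of $g_iU_i$. By Lemma 6.1, there is a Borel null set $Y$ containing both remainders, all triple intersections of the $H_i$, and all triple intersections of the $g_iH_i$. We may take $Y$ invariant under the countable group generated by the $g_i$.

Consider the bipartite multigraph with vertex classes $A\setminus Y$ and $B\setminus Y$ in which each pair $(x,i)$ with $x\in H_i\setminus Y$ is an edge from $x$ to $g_ix$. All degrees are at most $2$. The edges $(x,i)$ with $x\in U_i$ form a perfect matching, which need not be measurable.

We replace this matching by Borel weights $\omega(x,i)$.

- If all vertices of a component have degree $2$, its edges get weight $1/2$.
- Every other component is a finite or one-sided infinite path. It has a unique perfect matching, consisting of the first, third, fifth, … edge from an end. These edges get weight $1$, and the others get weight $0$.

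The weights are Borel because the graph is given by finitely many Borel partial bijections. They sum to $1$ at every vertex. Since the $g_i$ preserve $\mu$,
$$\mu(A)=\sum_i\int_{H_i\setminus Y}\omega(x,i)\,d\mu(x)=\sum_i\int_{g_iH_i\setminus Y}\omega(g_i^{-1}y,i)\,d\mu(y)=\mu(B).\qquad∎$$

**Corollary 6.3.** With finitely many path-connected pieces, and even after discarding null sets:

1) the sphere $S^2$ cannot be reassembled into two copies of itself by isometries;

2) a square cannot be reassembled into two copies of itself by area-preserving affine maps.

*Proof.* For 1), take $X=B=S^2\sqcup S^2$, and let $A$ be one component. For 2), take $X=\mathbb R^2$. ∎

### 6.3 Summary

Almost every point lies in the hulls of at most two pieces. This leaves too little freedom for a paradox, whichever measure-preserving homeomorphisms are used.

## 7 Conclusions and Outlook

- The impossibility theorem of Dubins, Hirsch and Karush holds for arbitrary continuum-connected pieces, with the sharp rate $n^{-2}$. It fails for connected parts.
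- For convex bodies that are not piecewise analytic, Theorem 5.3 gives only necessary conditions. We do not know whether a full dissection between two such bodies always implies one by Jordan domains.
- Theorem 6.2 concerns null remainders and makes no claim about meager ones. We also leave open whether Theorem 4.2 extends from isometries to area-preserving affine maps.
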